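\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm2}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\bT}{{}^bT}
\newcommand{\bd}{{}^bd}
\newcommand{\FS}{\omega_{\rm FS}}
\newcommand{\oX}{\overline{X}}
\newcommand{\hX}{\widehat{X}}
\numberwithin{equation}{section}

\begin{document}

\title{Hyperpencils and log-symplectic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize compact log-symplectic manifolds of every dimension by the existence of fibration-like maps, called $b$-hyperpencils. We give a necessary and sufficient homological condition for such a map to carry a log-symplectic structure that is positive on its fibers, which sharpens the theorem of Cavalcanti and Klaasse on $b$-hyperfibrations. Conversely, we show that every log-symplectic manifold admits a $b$-hyperpencil satisfying this condition. For symplectic manifolds this proves Gompf's hyperpencil conjecture in all dimensions with tame in place of compatible almost-complex structures, and in its original form in dimensions eight and ten.
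\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Poisson structure on $X^{2n}$ is called log-symplectic if its top power vanishes transversally, along a hypersurface $Z_X$. Such a structure amounts to a symplectic form on the $b$-tangent bundle of $(X,Z_X)$, so one can hope to build it from a fibration-like map, as in symplectic geometry.

The main theorem of Cavalcanti and Klaasse \cite[Theorem 5.4]{CK} does this for $b$-hyperfibrations. These are maps $X^{2n}\to Y^{2n-2}$ to a log-symplectic manifold such that each fiber has finitely many critical points, and each critical point has a tame almost-complex structure nearby and satisfies a condition called wrappedness. The theorem says that $(X,Z_X)$ is log-symplectic if the map has enough sections to meet every fiber component. Our aim is to turn this sufficient condition into a characterization. We begin with what is known when $Z_X=\emptyset$.

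\subsection*{Symplectic geometry}
Building on Thurston's construction \cite{Th}, Gompf \cite{Go1} showed that a hyperpencil $X\setminus B\to\CP^{n-1}$ determines a symplectic structure up to isotopy. He conjectured that all large multiples of an integral symplectic form arise in this way \cite[Conjecture 1.2]{Go1}. This follows from Donaldson \cite{Do2} for $n=2$ and from Auroux \cite{Au1} for $n=3$. For $n\geq4$, Auroux \cite{Au2} proved the relevant transversality theorem for jets, but we know of no proof of the conjecture in any of these dimensions.

Gompf's local almost-complex structures are compatible with the map, while those of \cite{CK} are only tame. Whether his theory can be run with tame structures is left open in \cite[Remark 2.5(e)]{Go1}. In \cite[Theorem 2.7]{Go2} he treats locally holomorphic maps, allowing multiple fibers, given a cohomology class that is positive on all fiber components. Wrappedness is needed there when $n\geq 4$.

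\subsection*{Log-symplectic geometry}
The results of \cite{CK} were extended to other Lie algebroids in \cite{CK2}. They all go from maps to geometric structures, and \cite[Example 4.10]{CK} shows that achiral Lefschetz fibrations miss some log-symplectic four-manifolds.

We work with a class of maps that contains all $b$-hyperfibrations, the \emph{$b$-hyperpencils} of Definition \ref{def:pencil}. They may have base points, the target may have any dimension, and whole fibers may be critical. Wrappedness is not required where the local structures are uniformly tame, as compatible ones always are. A \emph{fiber cycle} is a closed non-negative combination of pieces of one fiber that avoids the base points. Our first result is Theorem \ref{thm:main}.

\begin{thm2}
For a $b$-hyperpencil on $(X,Z_X)$ the following are equivalent.
\begin{itemize}
\item[a)] $(X,Z_X)$ has a log-symplectic structure that is positive on the fibers.
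\item[b)] Some class in $H^2(X;\R)$ is positive on all fiber cycles.
\item[c)] No non-empty finite sum of fiber cycles is null-homologous.
\end{itemize}
\end{thm2}

This implies the main theorem of \cite{CK} (Corollary \ref{cor:fib}). It also removes wrappedness from the existence statement of \cite[Theorem 2.7]{Go2}. It is not enough that each fiber component be homologically essential (Example \ref{exa:hironaka}).

Our second result, Theorem \ref{thm:char}, says that this construction reaches every log-symplectic pair, using a single target in each dimension. Let $Y_n=S^2\times\CP^{n-1}$, with singular locus the equator times $\CP^{n-1}$.

\begin{thm2}
A pair $(X^{2n},Z_X)$ admits a log-symplectic structure if and only if it admits a $b$-hyperpencil over $Y_n$ without fiber cycles.
\end{thm2}

When $Z_X=\emptyset$ the factor $S^2$ is not needed, and we obtain Theorem \ref{thm:gompf}.

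\begin{thm2}
Let $\omega$ be an integral symplectic form on $X^{2n}$. For all large $k$, the form $k\omega$ is induced up to isotopy by a hyperpencil $X\setminus B\to\CP^{n-1}$ whose local almost-complex structures are tame. If $n\leq5$ they can be taken compatible, so Gompf's conjecture holds as stated in dimensions eight and ten.
\end{thm2}

Two questions are not settled here. We do not obtain compatible structures for $n\geq6$. We also do not know whether the first theorem holds for maps whose critical points are neither wrapped nor uniformly tame.

The first theorem uses Sullivan's duality between forms and cycles \cite{Su}. The other two use Donaldson's approximately holomorphic sections \cite{Do1}, with one new step. Instead of seeking holomorphic normal forms, we make each fiber holomorphic near its critical points, for a complex structure that depends on the fiber.

Throughout, $X$ and $Y$ are compact without boundary but need not be orientable, and $\dim X=2n\geq4$. The Fubini--Study form $\FS$ gives lines area one. Statements in \cite{CK} are numbered as in the arXiv version of June 2016.

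\subsection*{Organization of the paper}
In Section \ref{sec:tame} we splice local almost-complex structures. In Section \ref{sec:construction} we define $b$-hyperpencils and prove Theorem \ref{thm:main}. Section \ref{sec:sections} produces generic approximately holomorphic sections on a log-symplectic manifold cut along its singular locus. In Section \ref{sec:existence} we turn these into $b$-hyperpencils.

\section{$b$-Maps and tame almost-complex structures}\label{sec:tame}

In this section we fix our language and pass from local almost-complex structures to a global one.

Let $Z_X\subset X$ be a hypersurface with local defining function $x$. The sections of the $b$-tangent bundle $\bT X$ are the vector fields tangent to $Z_X$. The anchor $\rho\colon\bT X\to TX$ is an isomorphism off $Z_X$, and along $Z_X$ its kernel is spanned by $x\partial_x$. Log-symplectic structures with singular locus $Z_X$ correspond to $b$-symplectic forms, that is, closed nondegenerate two-forms on $\bT X$ \cite[Proposition 20]{GMP}. A $b$-orientation is an orientation of $\bT X$. Almost-complex structures are complex structures on $\bT X$; they are continuous and induce the given $b$-orientation.

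\begin{defn}
A smooth map $f\colon(X,Z_X)\to(Y,Z_Y)$ is a \emph{$b$-map} if $f^{-1}(Z_Y)=Z_X$ and local defining functions of $Z_Y$ pull back to nowhere-vanishing multiples of $x^e$, for a locally constant integer $e\geq1$.
\end{defn}

The maps in \cite{CK} have $e=1$. We will also need $e=2$, which is analogous to the boundary maps of \cite{CK2}. A $b$-map has a differential $\bd f\colon\bT X\to\bT Y$, and we write $K_x=\ker\bd f_x$. Along $Z_X$ it sends $x\partial_x$ to $e$ times the corresponding vector of $Y$. Hence $\rho$ identifies $K_x$ with $\ker df_x$ off $Z_X$, and with $\ker df_x\cap T_xZ_X$ on $Z_X$. In particular, the tangent planes of a surface inside a fiber lie in $K$.

Fix a $b$-symplectic form $\omega_Y$ on $Y$ and put $\beta=f^*\omega_Y$.

\begin{defn}
An almost-complex structure $J$ on an open subset of $X$ is \emph{tame} if $\beta(v,Jv)>0$ for all $v\notin K$. It is \emph{compatible} if in addition $\beta$ is $J$-invariant. It is \emph{uniformly tame} if it is tame and locally there is a constant $C$ with
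\begin{equation}\label{eq:unif}
\beta(v,w)^2\leq C\,\beta(v,Jv)\,\beta(w,Jw)\qquad\text{for all } v,w.
\end{equation}
\end{defn}

A tame $J$ preserves $K$, and $K$ is the kernel of $\beta$. Compatible structures satisfy \eqref{eq:unif} with $C=1$. A structure $J$ is also uniformly tame if $\bd f$ is complex linear from $J$ to a continuous $\omega_Y$-tame complex structure on $f^*\bT Y$.

\begin{defn}
Let $P_x\subset K_x$ be the span of all limits of two-dimensional kernels $K_{x_i}$ with $x_i\to x$. As in \cite{Go1,CK}, the point $x$ is \emph{wrapped} if $\dim K_x/P_x\leq2$. A \emph{local structure} for $f$ is a tame $J$ on an open set $W$, such that $J$ is uniformly tame or all points of $W$ are wrapped.
\end{defn}

Gompf splices complex structures by applying a retraction $j$ to their convex combinations. That $j$ preserves tameness is used in \cite[Proposition 5.7]{CK}; compare \cite[Remark 2.5(e)]{Go1}. We deduce it from the usual integral formula for the matrix sign function.

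\begin{lem}\label{lem:j}
Let $A$ be a real endomorphism without real eigenvalues. Then
\[
j(A)=\frac1\pi\int_0^\infty\big((s-A)^{-1}-(s+A)^{-1}\big)\,ds
\]
is a complex structure. It depends continuously on $A$, preserves all $A$-invariant subspaces, and equals $A$ if $A^2=-1$. Let $\beta$ be a skew form with $A$-invariant kernel $K$. If $\beta(v,Av)>0$ for all $v\notin K$, the same holds for $j(A)$. If $A$ is skew-adjoint for $\beta$, so is $j(A)$.
\end{lem}

\begin{proof}
For a scalar $\lambda$ the integral equals $i$ if ${\rm Im}\,\lambda>0$ and $-i$ if ${\rm Im}\,\lambda<0$. The first claims follow by functional calculus. Let $v\notin K$ and $w_\pm=(s\pm A)^{-1}v$. Then $w_\pm\notin K$, and
\[
\beta(v,w_--w_+)=\beta(w_-,Aw_-)+\beta(w_+,Aw_+)>0 .
\]
Integrating gives $\beta(v,j(A)v)>0$. If $A$ is skew-adjoint, then $(s-A)^{-1}$ and $(s+A)^{-1}$ are adjoint to each other, which gives the last claim.
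\end{proof}

\begin{prop}\label{prop:splice}
Let $f$ be a $b$-map on an open subset of $X$ in which the points with $\dim K_x\leq2$ are dense. Let $(W_\alpha,J_\alpha)$ be a cover by local structures, and $\{\varphi_\alpha\}$ a subordinate partition of unity. Then $J=j(\sum\varphi_\alpha J_\alpha)$ is defined and tame, and it is compatible if all $J_\alpha$ are. If a plane at $x$ is invariant under all $J_\alpha$ defined at $x$, it is $J$-invariant, and all these structures give it the same orientation.
\end{prop}

\begin{proof}
We show that no convex combination $A=\sum t_\alpha J_\alpha(x)$ has a real eigenvalue.

We start with two observations. First, the complex structures inducing a given orientation on a plane form one sheet of the hyperboloid $\{\det=1\}$ in $\mathfrak{sl}_2(\R)$. So their convex combinations have eigenvalues $\pm i\mu$ with $\mu\geq1$. Second, the $J_\alpha$ induce the same orientation on $\bT X/K$, where they are tamed by $\beta$. Hence they induce the same orientation on $K$.

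Suppose $x$ is wrapped; here we follow Gompf \cite[Lemma 3.2]{Go1}. The space $P_x$ is a direct sum of limit planes, each invariant under all $J_\alpha$ and given the same orientation by them. The $J_\alpha$ therefore also orient $K_x/P_x$ in the same way. So $A$ has no real eigenvalue on $P_x$ or on $K_x/P_x$. It has none on $\bT_xX/K_x$, where $\beta(v,Av)>0$.

Suppose $x$ is not wrapped. Then every $J_\alpha$ defined at $x$ is uniformly tame. Choose one, say $J_1$, with $t_1>0$. Take $x_i\to x$ with $\dim K_{x_i}\leq2$, and put $A_i=\sum t_\alpha J_\alpha(x_i)$. On $\bT_{x_i}X/K_{x_i}$ define a Euclidean norm by $\|v\|^2=\beta(v,J_1v)$. For real $\lambda$, \eqref{eq:unif} gives
\[
t_1\|v\|^2\leq\beta(v,(A_i-\lambda)v)\leq\sqrt C\,\|v\|\,\|(A_i-\lambda)v\| .
\]
Thus on this quotient $(A_i-\lambda)^{-1}$ has norm, and hence spectral radius, at most $\sqrt C/t_1$. Together with the first observation applied to $K_{x_i}$, this shows that the spectrum of $A_i$ has distance at least $\min(1,t_1/\sqrt C)$ from $\R$. The same then holds for $A=\lim A_i$.

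By Lemma \ref{lem:j}, $J$ is tame, is compatible if the $J_\alpha$ are, and preserves their common invariant planes. Moving the weights $t_\alpha$ deforms $J(x)$ to each $J_\alpha(x)$ through complex structures that preserve these planes. This proves the claims about orientations.
\end{proof}

\section{Construction of log-symplectic structures}\label{sec:construction}

In this section we define $b$-hyperpencils and decide when they carry a $b$-symplectic form that is positive on the fibers. Let $(X,Z_X)$ be $b$-oriented, and let $(Y,Z_Y,\omega_Y)$ be $b$-symplectic of any dimension.

\begin{defn}\label{def:pencil}
A \emph{$b$-hyperpencil} consists of a finite set $B\subset X\setminus Z_X$ and a $b$-map $f\colon X\setminus B\to Y$ with the following properties.
\begin{itemize}
\item[i)] Each point of $B$ is the centre of an oriented complex chart $z$ in which $f=\iota([z])$. Here $\iota\colon\CP^{n-1}\to Y\setminus Z_Y$ is an embedding and $\iota^*\omega_Y$ is a positive multiple of $\FS$.
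\item[ii)] $X\setminus B$ is covered by local structures.
\item[iii)] Each fiber $F_y=f^{-1}(y)$ contains a closed set $E_y$ of two-dimensional Hausdorff measure zero, such that $F_y\setminus E_y$ is a possibly empty embedded surface whose tangent planes are invariant under these local structures.
\end{itemize}
\end{defn}

Invariance in iii) is automatic where $\dim K_x=2$. The rank of $df$ is locally constant on a dense open set, and there iii) forces $\dim K_x\leq2$. So Proposition \ref{prop:splice} applies. We add to the cover the standard structures of the charts in i), and obtain a structure $J$ on $X$ that is tame on $X\setminus B$ and standard near $B$. The surfaces $F_y\setminus E_y$ are $J$-holomorphic, and the local structures orient them.

\begin{defn}
Let $G_i$ be the components of $F_y\setminus E_y$. A \emph{fiber cycle} is a nonzero sum $\Gamma=\sum a_iG_i$ with real $a_i\geq0$ that has finite total area, has compact support in $X\setminus B$, and satisfies $\int_\Gamma d\alpha=0$ for all one-forms $\alpha$. It defines a class in $H_2(X;\R)$.
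\end{defn}

We next smooth $\beta$ at the base points. Near such a point, $\beta$ is a positive multiple of $i\partial\bar\partial\log|z|^2$. Choose a ball $\{|z|<r\}$ on whose closure $J$ is standard. Replace $\log|z|^2$ by $h(\log|z|^2)$, where $h(u)=u$ for $u\geq\log r^2$, $h''>0$ for $u<\log r^2$, and $h(u)=a+a'e^u$ for $u\ll0$. This gives a closed $b$-form $\hat\beta$ on $X$, which tames $J$ on the open balls and equals $\beta$ outside them.

\begin{thm}\label{thm:main}
For a $b$-hyperpencil the following are equivalent.
\begin{itemize}
\item[a)] There is a $b$-symplectic form on $(X,Z_X)$ that is positive on every $F_y\setminus E_y$.
\item[b)] Some $c\in H^2(X;\R)$ is positive on all fiber cycles.
\item[c)] No non-empty finite sum of fiber cycles is null-homologous.
\end{itemize}
Moreover, every class $c$ as in b) contains a form $\eta$ such that $\hat\beta+t\rho^*\eta$ tames $J$ for all small $t>0$.
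\end{thm}

The proof adapts the duality argument of Sullivan \cite{Su}. Choose a metric on $\bT X$, and let $N$ be the compact set of unit vectors $v$ with $\hat\beta(v,Jv)=0$. These are the unit vectors of $K$ outside the open balls. A finite measure $\mu$ on $N$ defines a current
\[
T_\mu(\eta)=\int_N\eta(\rho v,\rho Jv)\,d\mu .
\]
Let $\mathcal M$ be the set of probability measures for which $T_\mu$ is closed. It is convex and weak-$*$ compact.

\begin{lem}\label{lem:extreme}
If $\mu$ is an extreme point of $\mathcal M$, then $T_\mu$ is a fiber cycle.
\end{lem}

\begin{proof}
Let $h\colon Y\to[0,1]$ be smooth. As $d(h\circ f)$ vanishes on $K$, we have
\[
T_{(h\circ f)\mu}(d\alpha)=T_\mu\big(d((h\circ f)\alpha)\big)=0 .
\]
Apply this to the splitting $\mu=(h\circ f)\mu+(1-h\circ f)\mu$. Since $\mu$ is extreme, $h\circ f$ is constant $\mu$-almost everywhere. This holds for every $h$, so $\mu$ lies over one fiber $F_y$.

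The current $T_\mu$ is closed and has finite mass, so it is normal. A normal two-current has no mass on a set of two-dimensional Hausdorff measure zero \cite[4.2.14]{Fe}. A closed one supported in an oriented surface is a locally constant multiple of that surface \cite[4.1.31]{Fe}. Hence $T_\mu=\sum a_iG_i$, with finite total area.

Since $\rho$ is injective on $K$, a partition of unity gives a two-form $\sigma$ on $X$ with $\sigma(\rho v,\rho Jv)>0$ on $N$. Testing $T_\mu$ on non-negative multiples of $\sigma$ shows that $a_i\geq0$ and $T_\mu\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\omega$ be as in a). Its residue $\theta=\iota_{x\partial_x}\omega|_{Z_X}$ is a closed one-form on $Z_X$, which we pull back to a tubular neighbourhood $U$. Let $\ell$ be the logarithm of the distance to $Z_Y$, cut off so close to $Z_Y$ that $\ell\circ f$ is supported in $U$. The closed $b$-form $\omega-e^{-1}f^*d\ell\wedge\theta$ has no residue, so it is a smooth form on $X$. It agrees with $\omega$ on $K$. Its class is therefore positive on fiber cycles, which proves b). Clearly b) implies c).

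Let $\mathcal K\subset H_2(X;\R)$ be the image of $\mathcal M$, a compact convex set. Each extreme point of $\mathcal K$ is the image of an extreme point of $\mathcal M$. By Lemma \ref{lem:extreme}, every element of $\mathcal K$ is thus a finite convex combination of classes of fiber cycles. So a class as in b) is positive on $\mathcal K$. If c) holds, then $0\notin\mathcal K$, and again some class is positive on $\mathcal K$.

Let $c$ be positive on $\mathcal K$. We claim that some $\eta\in c$ has $\eta(\rho v,\rho Jv)>0$ on $N$. If not, these functions form an affine subspace of $C^0(N)$ that misses the open cone of positive functions. The Hahn--Banach theorem then gives a probability measure $\mu$ with $T_\mu(\eta)\leq0$ for all $\eta\in c$. This forces $T_\mu$ to vanish on exact forms. So $\mu\in\mathcal M$ and $\langle c,T_\mu\rangle\leq0$, a contradiction.

The function $\eta(\rho v,\rho Jv)$ is positive on a neighbourhood of $N$ in the unit sphere bundle. Outside that neighbourhood, $\hat\beta(v,Jv)$ has a positive lower bound. Hence $\hat\beta+t\rho^*\eta$ tames $J$ for small $t>0$. It is then $b$-symplectic and positive on $J$-holomorphic surfaces, which proves a).
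\end{proof}

\begin{cor}\label{cor:fib}
Let $f\colon X^{2n}\to Y^{2n-2}$ be a $b$-map with $e=1$. Assume that each fiber has a finite set $\Delta_y$ of critical points, each lying in the domain of a local structure. Then there is a $b$-symplectic form that is positive on the fibers if and only if some $c\in H^2(X;\R)$ is positive on every component of every $F_y\setminus\Delta_y$. Such a class exists under the hypotheses of \cite[Theorem 5.4]{CK}.
\end{cor}

\begin{proof}
Near a regular point we get a local structure by lifting a tame structure from $Y$ to a complement of $K$ and extending it over $K$. So $f$ is a $b$-hyperpencil with $B=\emptyset$ and $E_y=\Delta_y$.

We check that $F_y\setminus\Delta_y$ has finite area. Near $x\in\Delta_y$ choose an exact form $d\alpha$ that is positive on the $J$-complex lines in $K$. Choose a cut-off function $\chi$ equal to one near $x$, with ${\rm supp}\,d\chi$ disjoint from $\Delta_y$. For regular values $y'$ we have
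\[
\int_{F_{y'}}\chi\,d\alpha=-\int_{F_{y'}}d\chi\wedge\alpha .
\]
The right side stays bounded as $y'\to y$, because $f$ is a submersion along $F_y\cap{\rm supp}\,d\chi$. By Fatou's lemma the area of $F_y\setminus\Delta_y$ near $x$ is finite.

The boundary of a component is now a flat one-current with finite support, so it vanishes \cite[4.1.20]{Fe}. Hence every component is a fiber cycle, and Theorem \ref{thm:main} gives the equivalence.

A section meets each fiber once, transversally and at a regular point. Its normal bundle is $K$, oriented by $J$. Its dual class is therefore one on the component it meets and zero on the other components of that fiber. If finitely many sections together meet all components, we take for $c$ the sum of their dual classes.
\end{proof}

\begin{exa}
Suppose $f$ is holomorphic in suitable local charts, the charts on $Y$ are $\omega_Y$-tame, and the fibers are complex curves. The charts on $X$ are then uniformly tame, and fiber cycles are non-negative combinations of irreducible components. So the existence statement of \cite[Theorem 2.7]{Go2} holds without wrappedness.

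For instance, let $C_1,C_2\to S^2$ be branched double covers and $C_3$ an elliptic curve. Let $\Z_2^2$ act on $C_1\times C_2\times C_3$ by the covering involutions and by translations of $C_3$. The quotient maps to $S^2\times S^2$ with local model $(z_1^2,z_2^2)$. Let $Z_Y$ be a circle avoiding the branch points times $S^2$, and reverse the complex structure of the first factor on one side of it. The theorem applies, with $c$ the area class of $C_3$. Yet this map has unwrapped points, fibers consisting of critical points, and no section.
\end{exa}

\begin{exa}\label{exa:hironaka}
We use Hironaka's construction \cite[Appendix B, Example 3.4.1]{Ha}. Let $F$ be a complex curve. In $\CP^2\times F$ take a line $C$ and a conic $D$ in one slice $\CP^2\times\{{\rm pt}\}$, meeting transversally at $p$ and $q$. Blow up $C$ and then $D$ away from $q$, and $D$ and then $C$ away from $p$. The resulting manifold maps holomorphically to $\CP^2$ with nodal fibers.

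Let $l$ and $m$ be the classes of the general exceptional curves over $C$ and $D$. They are independent, as one sees by intersecting with the exceptional divisors. Every fiber component either has class $l$, $m$ or $\pm(l-m)$, or maps with degree one onto $F$. So all components are homologically essential. But the fiber over $p$ contains $l-m$ and the fiber over $q$ contains $m-l$, so c) fails. Multiplying source and target by a log-symplectic sphere gives an example with $Z_X\neq\emptyset$.
\end{exa}

\section{Approximately holomorphic sections}\label{sec:sections}

In this section we begin the proof of the converse. We cut a log-symplectic manifold $(X,Z)$ along $Z$ and find generic approximately holomorphic sections on the result.

\subsection{Cutting along the singular locus}
On a tubular neighbourhood of $Z$, a $b$-symplectic form can be written as $d\log|x|\wedge\theta+\sigma$, where $\theta$ and $\sigma$ are closed forms on $Z$ with $\theta\wedge\sigma^{n-1}\neq0$; see \cite{GMP} and \cite[Proposition 2.11]{CK}. Put $t=|x|^2$. Complete $X\setminus Z$ to a manifold with boundary $\oX$, with collar $\widetilde Z\times[0,\varepsilon)$ and collar coordinate $t$. Here $\widetilde Z\to Z$ is the unit normal bundle, a double cover with deck involution $\tau$. Call an object on $\oX$ \emph{symmetric} if it is $\tau$-invariant near the boundary. Symmetric forms and maps descend to smooth ones on $X$.

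As in the passage to folded forms \cite[Theorem 6.4]{CK}, replace $d\log|x|$ by a positive multiple of $dt$ that equals $dt$ near $t=0$. This gives a symmetric symplectic form $\Omega$ on $\oX$.

We make $\theta$ rational by adding $d(\chi t)\wedge(\theta'-\theta)$, where $\chi$ is a cut-off function and $\theta'$ is close to $\theta$. We then make the class of $\Omega$ in $H^2(X;\R)$ rational by adding a small closed form on $X$ that is pulled back from $Z$ near $Z$. After rescaling $\Omega$ and $t$ and shrinking the collar, $[\Omega]/2\pi$ is integral, and on the collar
\[
\Omega=dt\wedge d\vartheta+\sigma,\qquad\vartheta\colon Z\to\R/2\pi\Z .
\]
Let $L\to X$ be a Hermitian line bundle with curvature $-i\Omega$. By radial parallel transport, near $Z$ it is the pullback of $L|_Z$ with connection $\nabla^Z-it\,d\vartheta$. So $L$ is symmetric. Extend the collar to $t>-\varepsilon$ by the same formulas, and call the result $\hX$.

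Put $\zeta=t+i\vartheta$, and call its level sets \emph{leaves}. Choose an $\Omega$-compatible $J_0$ on $\hX$ for which $d\zeta$ is complex linear on the collar. Choose an affine connection for which $d\zeta$ is parallel there. We take both to be $\tau$-invariant on the collar, and write $\exp$ for the exponential map. For $u$ in the collar, $\zeta\circ\exp_u$ is then complex affine near the origin.

If $Z=\emptyset$ and $\omega$ is a given integral symplectic form, we simply take $\hX=\oX=X$ and $\Omega=2\pi\omega$.

\subsection{Limits of sections}
We measure all distances and derivatives in the metric $g_k=k\Omega(\cdot,J_0\cdot)$. A \emph{chart at $p$} consists of $\exp_p$ composed with a $g_k$-unitary map $\C^n\to T_p\hX$, together with a frame of $L^k$. The frame is $e^{-|z|^2/4}$ times a radially parallel unit frame. In a chart, a section of $\C^n\otimes L^k$ is a $\C^n$-valued function.

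As $k\to\infty$, the metric, the almost-complex structure and the connection converge in these charts to the standard ones on $\C^n$. The convergence is smooth on compact sets and uniform in $p$. In the limit, charts with centres at bounded distance differ by an affine unitary map and a nowhere-vanishing holomorphic factor. This convergence is also smooth in the centres.

A sequence $s_k$ of sections is \emph{asymptotically holomorphic} if, uniformly over all charts centred in $\oX$, it is bounded in $C^\infty_{\rm loc}$ and $\bar\partial s_k\to0$. Any sequence of such charts with $k\to\infty$ then has a subsequence along which $s_k$ converges to a holomorphic map $S\colon\C^n\to\C^n$. Following Mohsen \cite{Mo}, we call $S$ a \emph{limit}. If the centres stay at bounded distance from $\partial\oX$, we may assume that the boundary converges to a real hyperplane $H$. The leaves then converge to parallel complex hyperplanes. Otherwise we put $H=\emptyset$.

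\begin{prop}\label{prop:generic}
There are $\delta>0$ and symmetric asymptotically holomorphic sections $s_k$ of $\C^n\otimes L^k$, for large $k$, such that every limit $S$ and its projectivization $[S]$ satisfy the following.
\begin{itemize}
\item[i)] $dS$ is invertible at the zeros of $S$.
\item[ii)] The critical points of $[S]$ on each fiber are isolated.
\item[iii)] The section $(z,[v])\mapsto d[S]_z(v)$ over the projectivized tangent bundle is transverse to zero.
\item[iv)] If $n\leq5$, then $d[S]$ has complex corank at most one.
\item[v)] At each point within distance $\delta$ of $H$, $S$ is nonzero, and the point is isolated in the intersection of its fiber with its leaf.
\end{itemize}
\end{prop}

Without boundary, this is the kind of statement provided by Auroux's theorem \cite{Au2}. As we only need to avoid sets of jets, we can give a short direct proof that also respects the symmetry.

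\begin{proof}
We use Tougeron's theorem that isolated singularities occur in general \cite{To}, \cite[Section 5]{Wa}. Given $l\geq l'$ and $d$, it provides $r$ and an algebraic set of codimension at least $d$ in the space of $r$-jets of germs $(\C^l,0)\to(\C^{l'},0)$, with the following property. A holomorphic germ whose jet lies outside this set has no critical points on its zero fiber in a punctured neighbourhood of $0$.

We claim that for large $r$, the failure of i)--iv) at a point forces the $r$-jet of $S$ there into an algebraic set $\Sigma$ of complex codimension at least $n+1$. For i) this is immediate. For the other conditions we work where $S\neq0$, count in jets of $[S]$, and take closures. For ii) it is Tougeron's theorem. For iv), corank two has codimension $6\geq n+1$. Condition iii) fails when there are a nonzero vector $v$ and a nonzero covector $\xi$ with
\[
d[S]\,v=0,\qquad\xi\,d[S]=0,\qquad\xi\,d^2[S](v,\cdot)=0 .
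\]
These are $3n-2$ independent linear conditions, and $([v],[\xi])$ has $2n-3$ parameters. This proves the claim.

Similarly, in coordinates whose leaves are $\{z_n={\rm const}\}$, the failure of v) at a point forces the jet into an algebraic set $\Sigma'$ of codimension at least $n$. Here we use $\{S=0\}$ and Tougeron's theorem with $l=l'=n-1$.

Choose a $\frac14$-separated, $\frac12$-dense set $\Lambda$ in $\{t\geq-\varepsilon/2\}\subset\hX$, such that $\Lambda\cap\partial\oX$ is $\frac12$-dense in $\partial\oX$. Fix a chart at each $p\in\Lambda$, with $\partial\oX=\{{\rm Re}\,z_n=0\}$ when $p\in\partial\oX$. Make these choices $\tau$-invariantly on $\{t<\varepsilon/2\}$.

For a multi-index $a$ with $|a|\leq r$, let $s_{p,a}$ be the section of $L^k$ given by $z^a$ in the chart at $p$, cut off at radius $k^{1/6}$. These are Donaldson's peak sections; see \cite[Proposition 11]{Do1} and \cite[Lemma 2.3]{Au2}. In a chart centred at distance $d$ from $p$, each $C^l$-norm of $s_{p,a}$ on a fixed ball is $O(e^{-d^2/5})$. The same norms of $\bar\partial s_{p,a}$ are $O(k^{-1/2}e^{-d^2/5})$. Put
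\[
s_k=\sum_{p,a}w_{p,a}\,s_{p,a},
\]
where the $w_{p,a}$ are uniformly distributed in the unit ball of $\C^n$. We take them independent, except that $w_{\tau p,a}=w_{p,a}$ when $t(p)<\varepsilon/2$. Every outcome is symmetric and asymptotically holomorphic, with uniform bounds.

Fix a small $\eta>0$; below, constants $C$ depend on neither $\eta$ nor $k$. For $p\in\Lambda$, consider the partial sum over the points of $\Lambda$ within distance $R=C\sqrt{\log(1/\eta)}$ of $p$. Let $j_p(z)$ be the collection of its $\partial_z$-derivatives of order at most $r$ in the chart at $p$, viewed as an $r$-jet. For suitable $C$, the omitted terms change this jet by at most $\eta$ on the unit ball.

Let $\mathcal E_p$ be the event that ${\rm dist}(j_p(z),\Sigma)\leq2\eta$ for some $|z|\leq1$. If $p\in\partial\oX$, we include in $\mathcal E_p$ the event that ${\rm dist}(j_p(z),\Sigma')\leq2\eta$ for some such $z$ with ${\rm Re}\,z_n=0$.

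Fix $z$ and all coefficients other than the $w_{p,a}$. Then $j_p(z)$ is a volume-preserving affine function of the $w_{p,a}$, with uniformly bounded values. In a bounded region, the $\eta$-neighbourhood of an algebraic set of real codimension $d$ has volume $O(\eta^d)$ \cite{Wo}. Since $j_p$ is uniformly Lipschitz, it suffices to test an $\eta$-net of points $z$. Therefore
\[
{\rm Prob}(\mathcal E_p)\leq C\eta^{-2n}\eta^{2n+2}+C\eta^{-(2n-1)}\eta^{2n}\leq C\eta .
\]
Each $\mathcal E_p$ is independent of the family of all events centred farther than $2R$ from $p$ and $\tau p$. This leaves at most $D=CR^{2n}$ events. By the Lov\'asz local lemma \cite{EL}, the events can all be avoided if their probabilities are at most $1/(4D)$. This holds for a small $\eta$ independent of $k$, because $\eta R^{2n}\to0$.

Choose such an outcome. Limits taken in the charts at points of $\Lambda$ have jets outside $\Sigma$ on the unit ball. For boundary charts, the Lipschitz bound shows that the jets also lie outside $\Sigma'$ within a fixed distance $\delta$ of $H$. After a change of chart, every point of any limit is of this kind, and i)--v) are unaffected by changes of chart.
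\end{proof}

\section{Existence of $b$-hyperpencils}\label{sec:existence}

In this section we correct the maps $f_0=[s_k]$ near their critical points and prove the two remaining theorems. A correction is needed because the existence of a tame structure is not an open condition at a critical point.

We write $s=s_k$, and let $B$ be its zero set in $\oX$. The symbol $o(1)$ denotes a quantity that tends to zero uniformly as $k\to\infty$. We use repeatedly that an open condition satisfied by all limits holds uniformly for large $k$. Indeed, charts centred at a sequence of counterexamples would produce a limit violating it.

Let $V$ be the open $\delta$-neighbourhood of $\partial\oX$ in $\hX$. Let $V'$ be the closed $\delta/2$-neighbourhood of $\partial\oX$ in $\oX$. By Proposition \ref{prop:generic}, after shrinking $\delta\leq1$ we have $|s|>2\delta$ on $V$, and $\nabla s$ has a uniformly bounded inverse where $|s|\leq2\delta$. Thus $B$ is finite. At each of its points, $s$ gives an oriented chart in which $f_0$ is projectivization.

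Let $m$ be the least of the $n-1$ singular values of $\partial f_0$. On $V$, let $m'\leq m$ be the least singular value of the restriction of $\partial f_0$ to the leaves. For $\kappa>0$ define the open set
\[
\Delta_\kappa=\{x\in(\oX\cup V)\setminus B: m(x)<\kappa\}\cup\{x\in V:m'(x)<\kappa\}.
\]
For small $\kappa$ it lies in $\{|s|>2\delta\}$. Fix $r_0\leq\delta/4$ such that $|s|$ varies by less than $\delta/2$ over distances at most $r_0$.

\begin{lem}\label{lem:box}
For $\kappa>0$ small and $k$ large, each $p\in\oX$ with $|s(p)|\geq\delta$ has a radius $r_p\in[2\kappa,r_0]$ such that no $x\in\Delta_\kappa$ satisfies both
\[
|d(x,p)-r_p|\leq\kappa\qquad\text{and}\qquad d(f_0(x),f_0(p))\leq2\kappa .
\]
\end{lem}

\begin{proof}
Otherwise there are counterexamples $p_i$ with $\kappa_i\to0$ and $k_i\to\infty$. Pass to a limit $S$ in charts at $p_i$. Let $A$ be the set of points on the fiber of $[S]$ through $0$ that are critical for $[S]$, or that lie within distance $\delta$ of $H$ and are critical for the restriction of $[S]$ to their leaf.

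The set $A$ does not accumulate at $0$. For points of the first kind this is Proposition \ref{prop:generic} ii). If points of the second kind accumulated at $0$, the fiber would contain a complex curve through $0$ of leafwise critical points. By ii), the fiber is smooth at a general point of this curve, so the curve is tangent to the leaves. It then lies in a leaf, contradicting v).

So some sphere of radius $r<r_0$ about $0$ misses $A$. For large $i$ the radius $r_{p_i}=r$ has the required property, a contradiction.
\end{proof}

\begin{prop}\label{prop:straight}
For large $k$ there is a symmetric map $f\colon\oX\setminus B\to\CP^{n-1}$, homotopic to $f_0$ and equal to it near $B$, with the following properties.
\begin{itemize}
\item[i)] Near each point there is a structure $J=J_0+o(1)$ for which $df$ is complex linear, with respect to a continuous complex structure $i+o(1)$ on $f^*T\CP^{n-1}$. At points of $V'$ we can take $d\zeta$ to be $J$-linear as well. Near $B$ we can take $J$ standard in the charts given by $s$.
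\item[ii)] Each fiber contains finitely many critical points of $f$, and finitely many points of $V'$ that are critical for $(\zeta,f)$.
\item[iii)] If $Z=\emptyset$, all critical points are wrapped.
\item[iv)] If $Z=\emptyset$ and $n\leq5$, then near each point there is also a compatible structure $J_0+o(1)$.
\end{itemize}
\end{prop}

\begin{proof}
All choices below are made $\tau$-invariantly near the boundary.

\emph{Holomorphic approximations.} For $u$ near $\oX$, let $J^u$ be the integrable complex structure near $u$ defined by a chart at $u$. Let $S_u$ be the Bergman projection of $s$ on the ball of radius $4$ in this chart, that is, its $L^2$-orthogonal projection to holomorphic maps. Put
\[
\Phi(u,x)=[S_u(x)]\qquad\text{for } d(u,x)\leq2,\ |s(x)|\geq\delta/2 .
\]
Neither $J^u$ nor $\Phi$ depends on the unitary frames in the chart. Both are smooth in $u$, and $\Phi(u,\cdot)$ is $J^u$-holomorphic. For $u$ near the boundary, $\zeta$ is also $J^u$-holomorphic.

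In any limit, the expression of $s$ in the chart at $u$ converges to a holomorphic map, smoothly in $u$. The Bergman projection is continuous and fixes holomorphic maps. Hence
\begin{equation}\label{eq:close}
\Phi(u,x)=f_0(x)+o(1),\qquad J^u(x)=J_0(x)+o(1),
\end{equation}
in $C^2$ as functions of $(u,x)$. In particular $\partial_u\Phi=o(1)$.

\emph{The choice of centre.} We now let $u$ depend on $x$ and on a point $y\in\CP^{n-1}$, in such a way that it depends only on $y$ near the critical points.

Choose $\kappa'\leq\kappa$, independent of $k$, such that $d(f_0(x),f_0(p))\leq\kappa/4$ whenever $d(x,p)\leq\kappa'$ and $|s(p)|\geq\delta$. Let $\Lambda'$ be a maximal $\kappa'$-separated subset of $\{|s|\geq\delta\}\subset\oX$. For $p\in\Lambda'$ choose cut-off functions with uniformly bounded derivatives as follows:
\begin{itemize}
\item $\chi_p(x)$ is one for $d(x,p)\leq r_p-\kappa/2$ and zero for $d(x,p)\geq r_p+\kappa/2$;
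\item $\psi_p(y)$ is one for $d(y,f_0(p))\leq\kappa/2$ and zero for $d(y,f_0(p))\geq\kappa$.
\end{itemize}
Let $x\in\oX$ with $|s(x)|\geq\delta$, and let $d(y,f_0(x))\leq\kappa/4$. Then at least one of the weights $\chi_p(x)\psi_p(y)$ equals one, and boundedly many are nonzero. Let $u=\gamma(x,y)$ be their centre of mass, the solution near $x$ of
\[
\sum_p\chi_p(x)\psi_p(y)\exp_u^{-1}(p)=0 .
\]
In charts this equation converges to the linear equation for a weighted average. So $\gamma$ is well defined and smooth, with uniformly bounded derivatives, and $d(\gamma(x,y),x)\leq1$.

Suppose $x\in\Delta_\kappa$ and $d\chi_p(x)\neq0$. Lemma \ref{lem:box} gives $d(f_0(x),f_0(p))>2\kappa$, and hence $\psi_p(y)=0$. Therefore
\begin{equation}\label{eq:const}
\partial_x\gamma(x,y)=0\qquad\text{for } x\in\Delta_\kappa .
\end{equation}

\emph{The map.} By \eqref{eq:close} and the contraction principle, the equation
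\[
y=\Phi(\gamma(x,y),x)
\]
has a unique solution $y=f_1(x)$ within $\kappa/4$ of $f_0(x)$. It is smooth, and $f_1=f_0+o(1)$ in $C^2$. Let $f=f_1$ where $|s|\geq2\delta$ and $f=f_0$ where $|s|\leq3\delta/2$, and interpolate along geodesics in between. The critical points of $f$ lie in $\Delta_\kappa$, as do the critical points of $(\zeta,f)$ in $V'$.

\emph{Proof of i).} Near a point of $\Delta_\kappa$, \eqref{eq:const} lets us write $\gamma=\gamma(y)$, so that $f(x)=\Phi(\gamma(f(x)),x)$. Differentiating gives
\begin{equation}\label{eq:QD}
df=Q\circ D,\qquad D=\partial_x\Phi,\qquad Q=(1-\partial_u\Phi\circ d\gamma)^{-1}=1+o(1).
\end{equation}
Put $J(x)=J^{\gamma(f(x))}(x)$. Then $D$ is complex linear for $J$, and so is $d\zeta$ near the boundary. Hence $df$ is complex linear from $J$ to $QiQ^{-1}$.

Now consider a point outside $\Delta_\kappa$. If it lies in $V'$, then $(\sqrt k\,\zeta,f)$ has a uniformly invertible differential whose antilinear part is $o(1)$. We let $J$ be the pullback of the complex structure under this map.

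At the other points with $|s|\geq\delta$, the map $\partial f$ has a uniformly bounded right inverse $R$. Then $df=\partial f\circ\Psi$ with $\Psi=1+R\,\bar\partial f$, and we take $J=\Psi^{-1}J_0\Psi$.

Where $|s|<\delta$ we take $J=(\nabla s)^{-1}i\,\nabla s$. At a point of $B$ this agrees with the standard structure of the chart given by $s$, so that structure is also $J_0+o(1)$ near the point.

\emph{Proof of ii).} Let $x$ be a critical point of either kind, and put $y=f(x)$ and $u=\gamma(x,y)$. Near $x$, the fiber $F_y$ is the fiber of the holomorphic map $\Phi(u,\cdot)$. By \eqref{eq:QD}, the critical points in question on $F_y$ are those of $\Phi(u,\cdot)$, respectively of $(\zeta,\Phi(u,\cdot))$.

These latter points on the fiber of $\Phi(u,\cdot)$ form an analytic subset of the ball of radius $r_x$ about $x$. By \eqref{eq:close} and Lemma \ref{lem:box}, this subset misses the boundary sphere. It is therefore compact, and so finite. Thus the critical points on $F_y$ are isolated, and by compactness there are finitely many.

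\emph{Proof of iii).} We adapt the dimension count of \cite[Proposition 2.3]{Go1}. On $\Delta_\kappa$ the pair $(J,D)$ is $C^1$-close in charts to $(i,d[S])$ for a limit $S$. By Proposition \ref{prop:generic} iii), the set $M$ of $J$-complex lines in $\ker df$ over $\Delta_\kappa$ is a manifold of real dimension $2n$.

Suppose a non-empty open set $O\subset M$ lies over critical points. Shrink it so that $\dim_\C\ker df$ is a constant $l$ on $O$, and the map $O\to\CP^{n-1}$ has constant rank. This rank is at most $2n-2l$, so the fibers of the map have dimension at least $2l$. But by ii) each lies in a finite union of projective spaces of real dimension $2l-2$, a contradiction. So every line in $M$ is a limit of kernels at regular points, and $P_x=K_x$.

\emph{Proof of iv).} Outside $\Delta_\kappa$ the structures above make $df$ linear for $i$ itself, so they are compatible. Near a point of $\Delta_\kappa$, Proposition \ref{prop:generic} iv) gives a $J$-complex subbundle $W\subset TX$ of rank $n-2$ on which $D$ is uniformly injective. The form $\beta=f^*\FS$ is $J$-invariant up to $o(1)$, and is uniformly nondegenerate on $W$. Split $TX=W\oplus W^\perp$ using $\beta$.

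On $W$ choose a $\beta$-compatible structure $J+o(1)$. On $W^\perp\cong TX/W$ use the quotient structure of $J$. The differential $df$ maps $W^\perp$ to the symplectic complement of $df(W)$. This complement is a plane, which we identify with the complex line $T\CP^{n-1}/df(W)$. The map is then complex linear, and a positive area form on a complex line is always compatible. So the direct sum of the two structures is compatible, and it equals $J_0+o(1)$.
\end{proof}

The structures in i) are uniformly tame for $f^*\FS$. The map $f$ descends to $X\setminus B$, where $f^*\mathcal O(1)\cong L^k$. Hence
\begin{equation}\label{eq:exact}
\frac k{2\pi}\Omega-f^*\FS\quad\text{is exact on } X\setminus B .
\end{equation}
By i), $\Omega$ is positive on the regular part of every fiber of $f$ away from $Z$. We can now prove the theorems, starting with the symplectic case.

\begin{thm}\label{thm:gompf}
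Let $\omega$ be an integral symplectic form on $X^{2n}$. For all large $k$ there is a map $f\colon X\setminus B\to\CP^{n-1}$, with $B$ finite, such that:
\begin{itemize}
\item[i)] $f$ is projectivization in an oriented chart at each point of $B$;
\item[ii)] all critical points are wrapped, and each fiber has finitely many;
\item[iii)] every component of the regular part of a fiber has a point of $B$ in its closure;
\item[iv)] there is an almost-complex structure $J$ on $X$ that is tamed by $\omega$, and is tame for $f$ on $X\setminus B$.
\end{itemize}
Moreover $[f^*\FS]=k[\omega]$ on $X\setminus B$, and the symplectic forms given by Theorem \ref{thm:main} for $J$ and $c=0$ are isotopic to $k\omega$. If $n\leq5$, then $J$ can be taken compatible for $f$.
\end{thm}

Conditions i)--iii), together with local compatible structures, are Gompf's definition of a hyperpencil \cite[Definition 2.4]{Go1}. Condition iv) and the equality of classes say that $k\omega$ is associated to it \cite[Lemma 2.10, Theorem 2.11]{Go1}. So for $n\leq5$ this is \cite[Conjecture 1.2]{Go1}.

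\begin{proof}
Take $f$ from Proposition \ref{prop:straight}. This gives i) and ii), and $f$ is a $b$-hyperpencil. By \eqref{eq:exact}, $\omega$ integrates to zero over any fiber cycle. As $\omega$ is positive on the fibers, there are no fiber cycles.

Near a critical point a fiber is an analytic curve in some chart, so it has finite area. A component violating iii) would therefore be a fiber cycle. This proves iii).

Splice the local structures by Proposition \ref{prop:splice}, using the compatible ones if $n\leq5$. They are all $J_0+o(1)$, so $J=J_0+o(1)$ is tamed by $\omega$. The forms of Theorem \ref{thm:main} with $c=0$ also tame $J$. They have class $k[\omega]$, because $H^2(X;\R)$ injects into $H^2(X\setminus B;\R)$. Linear interpolation and Moser's theorem give the isotopy.
\end{proof}

\begin{rem}
Blowing up $B$ turns $f$ into a hyperfibration in the sense of \cite{CK}. The exceptional divisors become sections that together meet every fiber component. So every compact symplectic manifold satisfies the hypotheses of \cite[Theorem 5.4]{CK} after finitely many point blow-ups.
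\end{rem}

For the general case, let $h\in[-1,1]$ be the height and $\vartheta$ the longitude on $S^2$. Give $Y_n=S^2\times\CP^{n-1}$ the $b$-symplectic form $h^{-1}dh\wedge d\vartheta+\FS$, with singular locus $\{h=0\}$.

\begin{thm}\label{thm:char}
A pair $(X^{2n},Z)$ admits a log-symplectic structure if and only if, for some $b$-orientation, it admits a $b$-hyperpencil over $Y_n$ without fiber cycles.
\end{thm}

\begin{proof}
Such a $b$-hyperpencil gives a log-symplectic structure by Theorem \ref{thm:main}.

Conversely, let $(X,Z)$ be log-symplectic, with the induced $b$-orientation. Fix a large $k$ and take $f$ from Proposition \ref{prop:straight}. Choose $t_0>0$ with $\{0\leq t\leq t_0\}\subset V'$. Define $\varphi\colon X\to S^2$ to be $(h(t),\vartheta)$ for $t<t_0$, and the north pole elsewhere. Here $h(t)=t$ near $0$, $h'>0$ on $[0,t_0)$, and $h\to1$ so flatly at $t_0$ that $\varphi$ is smooth. Then
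\[
\tilde f=(\varphi,f)\colon X\setminus B\to Y_n
\]
is a $b$-map with $e=2$. We check Definition \ref{def:pencil}. Condition i) holds because $\varphi$ is constant near $B$.

For condition ii), note that the form on $Y_n$ pulls back to
\[
\beta=\lambda\,dt\wedge d\vartheta+f^*\FS ,
\]
where $\lambda=h'/h\geq0$ vanishes exactly where $d\varphi$ does. Off $Z$, use the structures of Proposition \ref{prop:straight} i). Both summands of $\beta$ are non-negative on $J$-complex lines and satisfy \eqref{eq:unif}. By the Cauchy--Schwarz inequality so does their sum. Hence these structures are uniformly tame for $\tilde f$.

Near a point of $Z$, choose a vector field $R$ on $Z$ with $d\vartheta(R)=1$. Write $b$-vectors as $v=a\,t\partial_t+b\,R+w$, with $w$ tangent to the leaves. The structure $J$ of Proposition \ref{prop:straight} i) preserves the leaves. For a constant $\mu>0$, put
\[
J'v=-\mu^{-1}b\,t\partial_t+\mu a\,R+Jw .
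\]
This induces the $b$-orientation. Along $Z$ we have $df(t\partial_t)=0$. So there are positive constants $C$ and $C'$, independent of $\mu$, such that along $Z$
\[
\beta(v,J'v)\geq\mu a^2+\mu^{-1}b^2+C'|df\,w|^2-C(\mu|a|+|b|)\,|df\,w| .
\]
For small $\mu$, the right side is at least a positive multiple of
\[
\|v\|^2=a^2+b^2+|df\,w|^2 .
\]
Off $Z$ the additional terms are $O(t)\|v\|^2$, so such a bound persists near $Z$. The seminorm $\|\cdot\|$ vanishes exactly on $\ker\bd\tilde f$, and $|\beta(v,v')|$ is at most a constant times $\|v\|\|v'\|$. Hence $J'$ is uniformly tame.

For condition iii), first consider a fiber not lying over the north pole. It is countable by Proposition \ref{prop:straight} ii), and we take the whole fiber as its exceptional set. The fiber over (north pole, $y$) is $f^{-1}(y)\setminus\{t<t_0\}$. Its exceptional set consists of its critical points for $f$ and its intersection with $\{t=t_0\}$. By Proposition \ref{prop:straight} ii), this intersection is a one-manifold outside a finite set. What remains is a surface along which the kernel is two-dimensional.

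Finally, a fiber cycle of $\tilde f$ would lie in a fiber of $f$, away from $Z$ and $B$. The integral of $\Omega$ over it would be positive, whereas it vanishes by \eqref{eq:exact}. So there are no fiber cycles.
\end{proof}

\end{document}
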